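\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\bk}[1]{[\![#1]\!]}

\begin{document}

\title{Knot Homologies Are Computationally 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Khovanov homology, knot Floer homology, ropelength, stick number}

\begin{abstract}
A yarn ball knot of volume $V$ may need about $V^{4/3}$ crossings, a polygon with $s$ edges may need about $s^2$, and the known algorithms for knot homologies are exponential in the number of crossings. We compute integral Khovanov homology in time $2^{O(V)}$ in the first case and $2^{O(s^{3/2+\eps})}$ in the second. The same holds for knot Floer homology, up to a logarithm in the exponent. This answers a question of Bar-Natan, Bar-Natan, Halacheva and Scherich. The method also shows that the largest volume of a link with $s$ edges is $s^{3/2+o(1)}$, and that an alternating knot with crossing number $c$ needs at least $c^{2/3-o(1)}$ edges.
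\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Knots live in space, but nearly every algorithm for a knot invariant begins by flattening its input. Bar-Natan, Bar-Natan, Halacheva and Scherich~\cite{BBHS1} asked what this step costs. A knot that fills a ball of volume $V$, as yarn does, projects to a diagram with about $V^{4/3}$ crossings. They call an invariant \emph{computationally 3D}, or \emph{C3D}, if the fastest known algorithm for yarn balls of volume $V$ is substantially faster than the fastest known algorithm for diagrams with $V^{4/3}$ crossings. They proved that the linking number is C3D. They gave evidence that finite type invariants are too, although their later 2D algorithm~\cite{BBHS2} overtook their 3D one. They also asked whether knot homologies are C3D.

We show that the answer is yes for Khovanov homology and for knot Floer homology. The saving occurs in the exponent, and it persists for arbitrary polygons in space, with no assumption of thickness.

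The saving cannot come from finding a diagram with fewer crossings. The torus knot $T(p,p+1)$ has crossing number $p^2-1$, yet it can be tied with rope of length $O(p^{3/2})$~\cite{CKS} or built from $O(p)$ sticks~\cite{Jin}. Instead we rearrange the crossings into large blocks, and show that a block is paid for by its perimeter rather than its area.

\subsection{Yarn balls, polygons and staircases}
Logarithms are to base $2$. Implied constants are absolute, except that they may depend on $\eps$, which denotes an arbitrary positive number.

A \emph{grid link of length $\ell$} is a link made of $\ell$ unit edges of the cubic lattice. A yarn ball of volume $V$, or any link of ropelength $V$, can be rounded to a grid link of length $O(V)$~\cite[\S2]{BBHS1}. So every bound below in terms of $\ell$ is also a bound in terms of $V$. A \emph{polygonal link} is made of finitely many straight edges. As an input it has rational vertices, and our running times omit the polynomial time spent reading the coordinates and finding a generic projection.

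\begin{defn}
Take a Young diagram with $a$ columns and $b$ rows, aligned on the left and with its longest row at the bottom. In each square draw a vertical strand crossing over a horizontal strand. The resulting tangle diagram is a \emph{staircase} of \emph{width} $a+b$. See Figure~\ref{fig:stair}.

A \emph{staircase diagram} $D$ is a link diagram together with disjoint discs that contain all of its crossings, each disc meeting it in a staircase. If the link has $l$ components and the widths are $w_1,w_2,\dots$, then the \emph{size} of $D$ is
\[ \|D\|=l+\sum_i w_i\log w_i. \]
\end{defn}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.6]
\foreach \y/\n in {1/5,2/4,3/2} \draw[thick] (0.4,\y)--(\n+.6,\y);
\foreach \x/\h in {1/3,2/3,3/2,4/2,5/1}{
 \draw[white,line width=5pt] (\x,.4)--(\x,\h+.6);
 \draw[thick] (\x,.4)--(\x,\h+.6);}
\end{tikzpicture}
\caption{A staircase with $5$ columns and $3$ rows.}
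\label{fig:stair}
\end{figure}

A single crossing is a staircase, so a knot diagram with $n$ crossings is a staircase diagram of size $O(n)$. Knots given in 3D admit much smaller ones.

\medskip
\noindent\textbf{Theorem \ref{thm:grid}.} (Proof in Section \ref{sec:grid}) \textit{A grid link of length $\ell$ has a staircase diagram of size $O(\ell)$.}

\medskip
\noindent\textbf{Theorem \ref{thm:poly}.} (Proof in Section \ref{sec:poly}) \textit{A polygonal link with $s$ edges has a staircase diagram of size $O(s^{3/2+\eps})$.}

\medskip
Apart from the $\eps$, each bound is the $3/4$ power of the worst-case crossing number. Both are sharp, again apart from the $\eps$, by the examples in the proofs of Theorems~\ref{thm:rank} and~\ref{thm:vol}.

\subsection{2D versus 3D for knot homologies}
The definition of Khovanov homology~\cite{Kh1} gives an algorithm that runs in time $2^{O(n)}$ on a knot diagram with $n$ crossings. Bar-Natan's algorithm~\cite{BN2} is far better in practice, but Kelom\"aki and Sch\"utz~\cite{KS} showed that it too takes exponential time in the worst case. We know of no general algorithm running in time $2^{o(n)}$, either for Khovanov homology or for knot Floer homology. For our two kinds of input, projection thus leads to the exponents $\ell^{4/3}$ and $s^2$. Our main result lowers them.

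\medskip
\noindent\textbf{Theorem \ref{thm:main}.} (Proof in Section \ref{sec:hom}) \textit{Integral Khovanov homology, and for knots the Rasmussen invariant, can be computed in time $2^{O(\ell)}$ on grid links of length $\ell$, and in time $2^{O(s^{3/2+\eps})}$ on polygonal links with $s$ edges. Knot Floer homology $\HFK$ over $\F_2$ can be computed in times $2^{O(\ell\log\ell)}$ and $2^{O(s^{3/2+\eps})}$, respectively.}

\medskip
So these invariants are C3D. That notion compares known algorithms, and we do not prove a lower bound for all 2D algorithms. The next result, however, separates 2D from 3D unconditionally.

\medskip
\noindent\textbf{Theorem \ref{thm:rank}.} (Proof in Section \ref{sec:hom}) \textit{The largest dimension of Khovanov homology over $\F_2$ is $2^{\Theta(n)}$ for knots with at most $n$ crossings, and $2^{\Theta(\ell)}$ for grid knots of length at most $\ell$. For polygonal knots with $s$ edges it is at most $2^{O(s^{3/2+\eps})}$.}

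\medskip
Consequently, an algorithm that writes down a basis of a chain complex needs time $2^{\Omega(V^{4/3})}$ on diagrams with $V^{4/3}$ crossings. Among such algorithms our time $2^{O(V)}$ for yarn balls is optimal. The upper bounds on dimension also hold for several other theories, listed in Section~\ref{sec:ranks}.

Staircase diagrams control classical quantities as well. Write $\vol(K)$ for the total volume of the hyperbolic pieces of the complement of $K$.

\medskip
\noindent\textbf{Theorem \ref{thm:vol}.} (Proof in Section \ref{sec:vol}) \textit{The largest value of $\vol(K)$ on polygonal links with at most $s$ edges is $s^{3/2+o(1)}$.}

\medskip
\noindent\textbf{Theorem \ref{thm:stick}.} (Proof in Section \ref{sec:vol}) \textit{A polygonal link with $s$ edges has arc index $O(s^{3/2+\eps})$. An alternating knot with crossing number $c$ has stick number $\Omega(c^{2/3-\eps})$.}

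\medskip
Counting crossings gives the exponents $2$ and $1/2$ in these statements. The latter is Negami's bound~\cite{Ne}, and we know of no earlier improvement of its exponent for the class of alternating knots.

\subsection{Sources of the ideas}
Our algorithm uses Bar-Natan's local theory, delooping and Gaussian elimination~\cite{BN1,BN2}. What we add is a decomposition of the knot for which these tools provably give a small complex. Staircases appear in~\cite{BBHS1} as the crossing fields of a grid. The skein count in Proposition~\ref{prop:skein} is close in spirit to Bigelow's intersection model for the Jones polynomial~\cite{Big}, and to the work of Droz and Wagner~\cite{DW}, who reduce the Khovanov complex of a grid diagram to a complex on Bigelow's generators.

For polygons we use Guth's partitioning theorem~\cite{Gu} recursively. This recursion, with its exponent $3/2$, comes from the work of Aronov and Sharir~\cite{AS} on cutting lines in space into pieces that have a depth order. Our cuts must meet an additional condition, which lets us separate the pieces by an isotopy.

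\subsection{Further directions}
Theorems~\ref{thm:grid} and~\ref{thm:poly} do not refer to any invariant. Any local theory that can handle a staircase of width $w$ at cost $w^{O(w)}$ inherits the same savings. Is this so for the Khovanov--Rozansky homologies? Our method does not speed up the Jones polynomial, which already takes only time $2^{O(\sqrt n)}$ in 2D~\cite{ENSS}. We also leave open whether the $\eps$ can be removed, and whether the exponent $3/2$ is attained by the dimension of Khovanov homology, as it is by volume.

\section{Grid Knots and Staircase Diagrams}\label{sec:grid}

Let $\pi$ be the projection to the $xy$-plane. We call the $+x$ direction east and the $+y$ direction north. A polygonal link $K$ is \emph{in general position} if $\pi$ is a regular projection of $K$ and the vertices and crossings all have different $x$-coordinates. We assume this unless we say otherwise. Isotopies of tangles fix the boundary. A \emph{planar composite} of tangle diagrams is obtained by placing them in disjoint discs and adding curves without crossings.

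\subsection{Dissections}
A \emph{piece} is a nonempty compact $1$-dimensional submanifold $A\subset K$ in which every end has one of six labels: west, east, south, north, bottom or top. Let $|\partial A|$ be the number of ends, and let $|A|$ be the number of segments into which the vertices of $K$ divide $A$.

\begin{defn}\label{def:cut}
Write a piece as $A=A^-\cup A^+$, where $A^-$ and $A^+$ are pieces with only ends in common. These common ends are the \emph{cut points}, and the ends of $A$ keep their labels. We allow three kinds of \emph{cut}.
\begin{itemize}
\item[($x$)] For some $c$ we have $x\le c$ on $A^-$ and $x\ge c$ on $A^+$, with equality exactly at the cut points. These are labelled east in $A^-$ and west in $A^+$.
\item[($y$)] If distinct points $p\in A^-$ and $q\in A^+$ have $x(p)=x(q)$, then $y(p)<y(q)$. The cut points are labelled north in $A^-$ and south in $A^+$.
\item[($z$)] At every crossing between the two pieces, $A^+$ passes over $A^-$. All top ends of $A$ belong to $A^+$, and all bottom ends belong to $A^-$. The cut points are labelled top in $A^-$ and bottom in $A^+$.
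\end{itemize}
The \emph{weight} of the cut is $w=|\partial A^-|+|\partial A^+|$.

A \emph{dissection} of $K$ is a finite binary tree of pieces obtained from $K$ by repeated cuts. We require that no cut point has the $x$-coordinate of a vertex or crossing, and that two cut points share an $x$-coordinate only if both come from $x$-cuts. The \emph{cost} of the dissection is
\[ \sum_{\text{cuts}} w\log(w+1)+\sum_{\text{leaves }A}|A|^2 . \]
\end{defn}

Dissections arise from subdivisions of space. A \emph{cell} is an open set
\[ B=\{c_0<x<c_1,\ \ f_0(x)<y<f_1(x),\ \ g_0(x,y)<z<g_1(x,y)\}, \]
where each bound is continuous and semialgebraic, or is $\pm\infty$, and each lower bound is everywhere less than the corresponding upper bound. A \emph{wall} in $B$ is a subset of $B$ of the form $x=c$, or $y=f(x)$, or $z=g(x,y)$, where the right side is continuous, semialgebraic, and strictly between the corresponding bounds. A wall divides $B$ into two cells.

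\begin{lem}\label{lem:walls}
Suppose that a cell containing a polygonal link $K$ is divided repeatedly, using finitely many walls. After a small generic perturbation of the vertices of $K$, the nonempty sets $\overline{K\cap B}$, for the cells $B$ that occur, form a dissection.
\end{lem}

\begin{proof}
Generically $K$ is in general position, it crosses the walls transversally in finitely many points, and the conditions on $x$-coordinates hold. We may also assume that no crossing, and no projection of a point where $K$ meets a $z$-wall, lies in the closure of the projection of an $x$-wall or a $y$-wall. Ignore the walls that have no part of $K$ on one side. Every other wall gives the inequalities required of a cut of its own kind.

It remains to check the condition on ends in a $z$-cut. A top end $p$ of $\overline{K\cap B}$ lies on an earlier $z$-wall that has $B$ beneath it, and $\pi(p)$ lies in the open set $\pi(B)$. So $p$ is on the ceiling $z=g_1(x,y)$ of $B$, and hence above any $z$-wall in $B$. Bottom ends are treated in the same way.
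\end{proof}

\subsection{From dissections to staircases}

\begin{lem}\label{lem:layers}
Suppose that a tangle diagram $T$ with $w$ ends is the union of subtangles $T^+$ and $T^-$, each a union of components, and that $T^+$ passes over $T^-$ wherever they cross. Then $T$ is isotopic to a planar composite of $T^+$, $T^-$ and at most one staircase, of width at most $w$.
\end{lem}

\begin{proof}
Draw $T$ in a rectangle with all its ends on the north side. The two subtangles lie in disjoint horizontal slabs, so they can be moved independently. Shrink $T^+$ into the southeast corner and $T^-$ into the southwest corner, joining their ends to the original endpoints by straight strands. Two strands from the same subtangle do not cross. A strand from $T^+$ passes over a strand from $T^-$ exactly when it reaches the north side to the west of that strand. These crossings, if there are any, form a staircase with columns from $T^+$ and rows from $T^-$.
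\end{proof}

\begin{prop}\label{prop:diss}
A dissection of $K$ of cost $W$ can be converted, in polynomial time, into a staircase diagram of $K$ of size $O(W)$.
\end{prop}

\begin{proof}
A west or east end of a piece $A$ has the least or greatest $x$-coordinate in $A$. A south or north end has the least or greatest $y$-coordinate among the points of $A$ with its $x$-coordinate. Indeed, these properties hold when the end is created, and they pass to smaller pieces.

We associate to $A$ a tangle diagram $T(A)$ in a large rectangle. Start with the diagram $\pi(A)$, and join each end to the boundary of the rectangle by a straight \emph{tail}. Tails from west, east, south and north ends run in the direction of their labels, and so they cross nothing. Tails from top ends run north, passing over everything. Tails from bottom ends run north, passing under everything. The conditions on $x$-coordinates make the tails disjoint from each other. Note that $T(K)$ is the diagram of $K$.

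We claim that, for a cut of weight $w$, the tangle $T(A)$ is isotopic to a planar composite of $T(A^-)$, $T(A^+)$ and at most three staircases of width at most $2w$.

\emph{An $x$-cut.} The line $x=c$ divides $T(A)$ into $T(A^-)$ and $T(A^+)$.

\emph{A $y$-cut.} Choose a piecewise linear graph $y=f(x)$ that has $\pi(A^-)$ to its south and $\pi(A^+)$ to its north, and that meets $\pi(A)$ only at the cut points. Take $f$ constant on each side of the $x$-range of $A$. The graph then misses the west and east tails, and it meets each other tail at most once.

North of the graph we see $T(A^+)$, together with the continuations of the northbound tails from $A^-$. Each continuation passes over everything it meets or under everything it meets. Two applications of Lemma~\ref{lem:layers} separate these crossingless families from $T(A^+)$. South of the graph we see $T(A^-)$, together with the continuations of the southbound tails from $A^+$. These cross nothing, and one more application separates them from $T(A^-)$. Each tangle involved has at most $2w$ ends.

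\emph{A $z$-cut.} At each cut point, use second Reidemeister moves to push a thin finger north, over $A^-$ and under $A^+$, until its tip has left the rectangle. (We work inside a slightly larger rectangle.) The fingers meet no tails. One side of each finger is the new top tail of $A^-$, and the other is the new bottom tail of $A^+$. So the rectangle now contains the union of $T(A^+)$ and $T(A^-)$.

In this union $T(A^+)$ passes over $T(A^-)$ at every crossing between them. For crossings of $A^+$ with $A^-$ this is part of the definition of a $z$-cut. For the new tails it holds by construction. For the old tails it holds because the top ends of $A$ belong to $A^+$ and the bottom ends belong to $A^-$. Lemma~\ref{lem:layers} now proves the claim.

Apply the claim from the root down. For a leaf $A$, the diagram $T(A)$ has at most $3|A|^2$ crossings, and we regard each as a staircase of width $2$. The number of components of $K$ is at most $W$. The result is a staircase diagram of size $O(W)$, and every step is an explicit operation on a diagram of polynomial size.
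\end{proof}

\subsection{Grid links}

\begin{thm}\label{thm:grid}
A grid link of length $\ell$ has a staircase diagram of size $O(\ell)$, which can be found in polynomial time.
\end{thm}

\begin{proof}
After closing up empty slabs we may assume that $K\subset[0,\ell]^3$. Let $p$ be the least integer with $2^p>\ell$. Given $u\in\{0,\dots,2^p-1\}$ and $0\le k\le p$, call a plane a \emph{$k$-plane} if one of $x,y,z$ is constant on it, with value in $u+\frac12+2^k\Z$. Let $\ell_k$ be the number of edges of $K$ that cross a $k$-plane. A given edge does so for a fraction $2^{-k}$ of the values of $u$. By trying all values we can therefore find one with
\[ \sum_{k=0}^p (k+1)\ell_k\le \ell\sum_{k\ge0}(k+1)2^{-k}=4\ell. \]

The open cube of side $2^{p+1}$ centred at $(u+\frac12,u+\frac12,u+\frac12)$ contains $K$. For $k=p,p-1,\dots,0$, divide each cube of side $2^{k+1}$ that meets $K$ into eight, by halving it in $x$, then in $y$, then in $z$. Lemma~\ref{lem:walls} gives a dissection of a small perturbation of $K$. The perturbation need only avoid polynomially many algebraic coincidences of bounded degree, so it can be found in polynomial time.

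The boxes created at stage $k$ have their faces on $k$-planes, and their sides are at most $2^{k+1}$. So each cut at this stage has weight $O(4^k)$. There are three rounds of halving, and in each round a point on a $k$-plane is an end of at most two pieces. So the weights at this stage add up to at most $6\ell_k$. Finally, there are $\ell$ leaves, each made of two segments. The cost is $O\big(\sum_k(k+1)\ell_k\big)+4\ell=O(\ell)$, and Proposition~\ref{prop:diss} applies.
\end{proof}

\section{Polygonal Knots}\label{sec:poly}

\begin{thm}\label{thm:poly}
A polygonal link with $s$ edges has a staircase diagram of size $O(s^{3/2+\eps})$, which can be found in time $2^{O(s^{3/2+\eps})}$.
\end{thm}

Here the walls will be curved. We use two results from real algebraic geometry. Write $Z(f)$ for the real zero set of $f$.

\medskip
\noindent\emph{Polynomial partitioning}~\cite{Gu}. There is a constant $C$ such that, for any $m$ lines in $\R^3$ and any $d\ge1$, some nonzero polynomial $f$ of degree at most $d$ has the property that each component of $\R^3\setminus Z(f)$ meets at most $Cm/d^2$ of the lines. The number of components is bounded in terms of $d$.

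\medskip
\noindent\emph{Cylindrical decomposition}~\cite[\S5.1 and \S11.1]{BPR}. Fix $d$, and let $\mathcal F$ be a set of at most $k$ nonzero polynomials of degree at most $d$ in $x,y,z$. Eliminating $z$ and then $y$ produces sets $\mathcal F'\subset\R[x,y]$ and $\mathcal F''\subset\R[x]$. They consist of $k^{O(1)}$ nonzero polynomials of bounded degree, and they can only grow when $\mathcal F$ grows. The zeros of $\mathcal F''$ divide the line into open intervals. Over each interval, the zeros of $\mathcal F'$ form disjoint continuous semialgebraic graphs, which divide the strip into open regions. Over each region, the zeros of $\mathcal F$ form disjoint continuous semialgebraic graphs, which divide the cylinder into cells. We call these the \emph{$\mathcal F$-cells}; there are $k^{O(1)}$ of them.

\medskip
It follows that if $\mathcal F\subset\mathcal G$, then each $\mathcal F$-cell is divided into $\mathcal G$-cells by inserting first $x$-walls, then $y$-walls, then $z$-walls.

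Polynomial partitioning says nothing about lines that lie in $Z(f)$. For generic polygons there are few of these.

\begin{lem}\label{lem:part}
For every $d\ge2$ there is an $m_0$ with the following property. Let $K$ be a polygonal link whose vertex coordinates are algebraically independent over $\Q$, and let $E$ be a set of $m>m_0$ of its edges. Then there is a nonzero polynomial $f$ of degree at most $d$ such that
\[ \max_\Omega|E_\Omega|\le 2Cm/d^2\qquad\text{and}\qquad \sum_\Omega|E_\Omega|\le 2dm. \]
Here $\Omega$ runs over the components of $\R^3\setminus Z(f)$, and $E_\Omega$ is the set of edges in $E$ that meet the closure of $\Omega$.
\end{lem}

\begin{proof}
Apply polynomial partitioning to the lines spanned by the edges in $E$. We may take $f$ squarefree, and the constant case is trivial. Let $R(p,q)$ be the resultant of $f(p+t(q-p))$ and its derivative with respect to $t$. Since $f$ is squarefree, $R$ is a nonzero polynomial in the six coordinates of $p$ and $q$. Call an edge $pq$ \emph{exceptional} if $R(p,q)=0$.

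The coefficients of $f$ generate a field of transcendence degree at most $N=\binom{d+3}{3}$. If $j$ exceptional edges have no vertices in common, then adjoining their $6j$ coordinates raises this degree by at most $5j$. Hence $6j\le N+5j$, so $j\le N$. Each edge meets only two others, so at most $3N$ edges are exceptional.

The line spanned by any other edge meets $Z(f)$ transversally, at no more than $d$ points, all of them smooth. Such a line enters at most $d+1$ components, and it enters every component whose closure it meets. The exceptional edges contribute an amount bounded in terms of $d$ to each of the two quantities in the statement. Both bounds follow for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Choose coordinates so that $K$ is in general position. Fix $d$ with $d^2>2C$, so large that
\[ \frac{\log 2d}{\log(d^2/2C)}<\frac12+\frac\eps3 . \]

\emph{1. Choosing the polynomials.} Perturb $K$ slightly so that its vertex coordinates are algebraically independent. We build a rooted tree in which each node $\nu$ carries a set $E_\nu$ of edges. The root carries all the edges. If $|E_\nu|\le m_0$, then $\nu$ is terminal. Otherwise Lemma~\ref{lem:part} gives a polynomial $f_\nu$. We then give $\nu$ one child for each component $\Omega$ of $\R^3\setminus Z(f_\nu)$, carrying the set $(E_\nu)_\Omega$.

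The tree has depth $k\le 1+\log s/\log(d^2/2C)$, and the sets at depth $j$ have total size at most $(2d)^js$. Therefore
\begin{equation}\label{eq:total}
\sum_\nu|E_\nu|=O(s^{3/2+\eps/3}).
\end{equation}
Let $U_\nu$ be the intersection of the components chosen on the way from the root to $\nu$. Only edges in $E_\nu$ meet $U_\nu$. This remains true after a further small perturbation, because the sets $E_\nu$ were defined using closures.

\emph{2. The dissection.} Let $\mathcal F_\nu$ consist of the polynomials at the proper ancestors of $\nu$. Assign the cell $\R^3$ to the root. Suppose that some $\mathcal F_\nu$-cells contained in $U_\nu$ have been assigned to a nonterminal node $\nu$. Divide them by walls into $(\mathcal F_\nu\cup\{f_\nu\})$-cells. Each new cell lies in one component of $\R^3\setminus Z(f_\nu)$, and we assign it to the corresponding child. When this is finished, perturb $K$ once more and apply Lemma~\ref{lem:walls}.

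The walls inserted at $\nu$ meet only edges in $E_\nu$. They lie in the zero sets of $k^{O(1)}$ polynomials of bounded degree, so altogether they meet each edge $k^{O(1)}$ times. By~\eqref{eq:total}, the total number of cut points is $s^{3/2+\eps/3}k^{O(1)}$. The binary tree of the dissection has depth $k^{O(1)}$, so each cut point contributes to $k^{O(1)}$ weights. Each leaf lies on at most $m_0$ edges, and so it has $k^{O(1)}$ segments. Since $k=O(\log s)$, the cost is $O(s^{3/2+2\eps/3})$.

\emph{3. Finding a dissection.} The algorithm does not need the polynomials. Record a dissection by listing
\begin{itemize}
\item the edge containing each cut point;
\item the order, with ties, of the $x$-coordinates of the cut points, vertices and crossings;
\item the binary tree, the kind of each cut, and the leaf containing each segment.
\end{itemize}
Between consecutive $x$-coordinates of vertices and crossings, the south-to-north order of the edges is constant. So the conditions of Definition~\ref{def:cut} can be checked in polynomial time from the record, these orders, and the over and under information at the crossings. The last two are unchanged by small perturbations. Hence the record found in Step~2 also describes a dissection of the original link $K$, with the same cost.

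A dissection of cost at most $W$ has $O(W)$ edges, cut points and nodes. So there are $2^{O(W\log W)}$ possible records. We try them all for $W=1,2,4,\dots$ until one is valid, and then apply Proposition~\ref{prop:diss}. This takes time $2^{O(s^{3/2+\eps})}$.
\end{proof}

\section{Knot Homologies}\label{sec:hom}

A \emph{skein tree} for a tangle $T$ is a finite binary tree of tangles, taken up to isotopy, with root $T$. The children of a node are the two smoothings of one crossing in some diagram of that node, and the leaves have diagrams without crossings. A staircase of width $w$ can have $w^2/4$ crossings. Nevertheless, Proposition~\ref{prop:skein}, proved in Section~\ref{sec:comb}, gives it a skein tree with at most $w^{2w}$ leaves, none of which contains a circle.

\subsection{Khovanov homology}\label{sec:kh}
We use Bar-Natan's complex $\bk T$ of a tangle diagram, in the dotted version for the graded Frobenius algebra $\Z[H][X]/(X^2-HX)$~\cite{BN1,BN2,Kh2}. We need the following standard properties.
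\begin{enumerate}
\item Up to grading shifts, the homotopy type of $\bk T$ is an isotopy invariant, and $\bk T$ is the cone of a map between the complexes of the two smoothings of any crossing.
\item The complex of a planar composite is the tensor product of the complexes of its parts. This product respects homotopy equivalence.
\item A circle can be removed at the price of doubling the summand that contains it. Call a complex \emph{delooped} if each summand is a shifted crossingless tangle $q^jP$ without circles.
\item For two such tangles $P,P'$ with $2w$ ends, the morphisms form a free $\Z[H]$-module of rank at most $2^w$. A basis consists of unions of discs, each with at most one dot. A degree-preserving morphism $q^jP\to q^{j'}P'$ is zero if $j'<j$. If $j'=j$, it is an integer multiple of the identity when $P=P'$, and zero otherwise.
\end{enumerate}
We write down a delooped complex by listing its summands and the integer coefficients of its differential in these bases. The powers of $H$ are determined by the grading. Lemma~\ref{lem:min} shrinks any delooped complex, in polynomial time, to one with at most twice the least possible number of summands.

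\begin{lem}\label{lem:block}
For a staircase $T$ of width $w$, a delooped complex that is homotopy equivalent to $\bk T$ and has at most $2w^{2w}$ summands can be computed in time $2^{O(w\log w)}$.
\end{lem}

\begin{proof}
The two terms of a cone may be replaced by homotopy equivalent complexes. So by property (1) and Proposition~\ref{prop:skein}, $\bk T$ is equivalent to a delooped complex with at most $w^{2w}$ summands. Lemma~\ref{lem:min} will therefore turn any delooped complex equivalent to $\bk T$ into one of the required size. We cannot afford to apply it to $\bk T$ itself, so we recurse.

Fix a large integer $r$, and treat widths below $2r$ directly. For larger $w$, divide the columns into $r$ consecutive groups of nearly equal size, and do the same for the rows. This presents $T$ as a planar composite of at most $r^2$ staircases of width at most $w/r+2\le 2w/r$. Compute their complexes recursively, form the tensor product, deloop it, and apply Lemma~\ref{lem:min}.

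Let $2^{t(w)}$ be the greatest running time for widths up to $w$. Each summand of the tensor product has at most $r^2w$ circles, so after delooping there are $2^{O(r^2w\log w)}$ summands. Each matrix entry is obtained from a single entry of a single factor by gluing on identity cobordisms and discs. The integers in the factors have at most $2^{t(2w/r)}$ digits. Hence
\[ t(w)\le c\,\big(t(2w/r)+r^2w\log w\big), \]
where the constant $c\ge1$ does not depend on $r$. Choosing $r\ge4c$ gives $t(w)=O(w\log w)$ by induction.
\end{proof}

\begin{prop}\label{prop:kh}
Given an oriented staircase diagram $D$, its bigraded integral Khovanov homology can be computed in time $2^{O(\|D\|)}$. So can its Rasmussen invariant, if it is a knot.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:block} to each staircase and form the tensor product. It has at most $\prod_i 2w_i^{2w_i}$ summands. A circle in a summand either contains one of the $\sum_i w_i$ arcs inside the discs or is a component of $D$, so a summand has at most $\|D\|$ circles. Deloop, and apply the grading shift determined by the signs of the crossings of $D$. The result is a graded complex of free $\Z[H]$-modules of total rank $2^{O(\|D\|)}$, whose coefficients have $2^{O(\|D\|)}$ digits.

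Setting $H=0$ gives a complex homotopy equivalent to Khovanov's. Its homology is found from Smith normal forms, which take polynomial time~\cite{KB}. Setting $H=1$ and tensoring with $\Q$ gives a filtered complex from which the Rasmussen invariant~\cite{Ra} is read by linear algebra.
\end{proof}

For example, the $N$-strand parallel of a knot diagram with $n$ crossings has $nN^2$ crossings, but its Khovanov homology can be computed in time $2^{O(nN\log N)}$.

\subsection{Knot Floer homology}
A \emph{grid diagram} is a planar diagram made of horizontal and vertical segments, no two of them collinear, in which the vertical strand is on top at every crossing. It should not be confused with a grid link. The least number of vertical segments in a grid diagram of a link is its \emph{arc index}~\cite{Cr}.

\begin{prop}\label{prop:arc}
A staircase diagram $D$ can be converted, in polynomial time, into a grid diagram with $O(\|D\|)$ segments.
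\end{prop}

\begin{proof}
Components without crossings can be drawn separately as rectangles. Regard the rest of $D$ as a plane graph, with the staircases as vertices and with $\sum_i w_i$ edges. Subdivide each edge twice to make the graph simple. A simple plane graph can be redrawn in polynomial time, with the same embedding in the sphere, so that its vertices are horizontal segments and its edges are vertical segments~\cite{TT}.

Thicken each vertex to a box. In the box of a subdivision vertex, join the two incident edges. In any other box, draw the staircase with its columns vertical. Its ends have the same cyclic order as the edges arriving at the box. So they can be joined to those edges by disjoint nested rectilinear paths, each with a bounded number of corners. The diagram now has $O(\|D\|)$ corners, and the vertical strand is on top at every crossing. A small perturbation separates collinear segments.
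\end{proof}

\begin{thm}\label{thm:main}
Integral Khovanov homology, and for knots the Rasmussen invariant, can be computed in time $2^{O(\ell)}$ on grid links of length $\ell$, and in time $2^{O(s^{3/2+\eps})}$ on polygonal links with $s$ edges. Knot Floer homology $\HFK$ over $\F_2$ can be computed in times $2^{O(\ell\log\ell)}$ and $2^{O(s^{3/2+\eps})}$, respectively.
\end{thm}

\begin{proof}
Find a staircase diagram by Theorem~\ref{thm:grid}, or by Theorem~\ref{thm:poly} with $\eps/2$ in place of $\eps$. The isotopies in Proposition~\ref{prop:diss} carry the orientation along. The first statement now follows from Proposition~\ref{prop:kh}.

Manolescu, Ozsv\'ath and Sarkar~\cite{MOS} compute $\HFK$ from a grid diagram with $g$ vertical segments, using an explicit complex with $g!$ generators. This takes time $2^{O(g\log g)}$, so the second statement follows from Proposition~\ref{prop:arc}.
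\end{proof}

\subsection{Ranks}\label{sec:ranks}

\begin{prop}\label{prop:rank}
Let $\rho$ be a real-valued link invariant. Suppose that $\rho(K)\le\rho(K_0)+\rho(K_1)$ whenever $K_0$ and $K_1$ are the two smoothings of a crossing of $K$, and that $\rho\le2^c$ on the unlink with $c$ components. Then $\rho(K)\le 2^{3\|D\|}$ for every staircase diagram $D$ of $K$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:skein} to the staircases one after another. This gives a skein tree for $K$ with at most $\prod_i w_i^{2w_i}\le2^{2\|D\|}$ leaves, each an unlink with at most $\|D\|$ components.
\end{proof}

By their skein exact triangles, the proposition applies to the dimensions over $\F_2$ of Khovanov homology, singular instanton homology~\cite{KM}, and $\widehat{\mathit{HF}}$ of the branched double cover~\cite{OS}. It applies to even and odd Khovanov homology over any field~\cite{ORS}. It also applies to $2^{1-l}\dim\HFK$ for links with $l$ components~\cite{Ma}. All these dimensions are therefore at most exponential in the ropelength.

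\begin{thm}\label{thm:rank}
The largest dimension of Khovanov homology over $\F_2$ is $2^{\Theta(n)}$ for knots with at most $n$ crossings, and $2^{\Theta(\ell)}$ for grid knots of length at most $\ell$. For polygonal knots with $s$ edges it is at most $2^{O(s^{3/2+\eps})}$.
\end{thm}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop:rank} and Theorems~\ref{thm:grid} and~\ref{thm:poly}. For the lower bounds, take the connected sum of $m$ trefoils. It has $3m$ crossings, it fits in a cubical grid of volume $O(m)$, and its Khovanov homology over $\F_2$ has dimension $2\cdot3^m$.
\end{proof}

\section{Volumes and Stick Numbers}\label{sec:vol}

The volume $\vol(K)$ is a constant multiple of the Gromov norm of the exterior of $K$. This norm is at most the number of tetrahedra in a triangulation, and it does not increase under Dehn filling~\cite[Chapter 6]{Th}.

\begin{lem}\label{lem:vol}
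If $D$ is a staircase diagram of $K$, then $\vol(K)=O(\|D\|)$.
\end{lem}

\begin{proof}
We use Menasco's bubbles~\cite{Me}, with one bubble for each whole staircase. In the projection sphere, replace the disc of each staircase by the boundary of a thin ball. Draw the columns on its upper hemisphere and the rows on its lower hemisphere. Now $K$ is embedded in a $2$-complex that divides $S^3$ into balls, and it meets the equators of the bubbles in $2\sum_i w_i$ points. The $2$-complex therefore has a triangulation with $O(\|D\|)$ triangles in which $K$ is a subcomplex. Cone this triangulation over each ball. After two barycentric subdivisions we may remove a neighbourhood of $K$, and this leaves a triangulation of the exterior with $O(\|D\|)$ tetrahedra.
\end{proof}

In particular a yarn ball of volume $V$ has $\vol(K)=O(V)$. This is the saving conjectured by Bar-Natan and van der Veen in~\cite{BBHS1}, though it can also be seen simply by triangulating the grid. For polygons we obtain the exact exponent.

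\begin{thm}\label{thm:vol}
The largest value of $\vol(K)$ on polygonal links with at most $s$ edges is $s^{3/2+o(1)}$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:poly} and Lemma~\ref{lem:vol}.

For the lower bound, recall that $0$-surgery on the Borromean rings gives $T^3=(\R/\Z)^3$, and that the cores of the surgery are three disjoint circles parallel to the three axes. Call their union $\Lambda$, and let $\Lambda_L$ be its preimage under multiplication by $L$. Then $\Lambda_L$ consists of $3L^2$ circles parallel to the axes. Its complement is an $L^3$-fold cover of the hyperbolic complement of the Borromean rings, so it has volume $vL^3$ for a constant $v>0$.

Fix $t$ so that the three axis-parallel circles through $(t,t,t)$ miss $\Lambda$. Fix a polyhedral tubular neighbourhood $N$ of $\Lambda$ whose closure they also miss. Finally, fix a piecewise linear embedding $\phi\colon T^3\setminus N\to\R^3\subset S^3$ onto the exterior of a polygonal copy $\Lambda'$ of the Borromean rings.

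Each circle of $\Lambda_L$ has two constant coordinates. Choose a homeomorphism $h$ of $\R/\Z$ that moves all these finitely many constants very close to $t$. Then $\Lambda_L'=(h\times h\times h)(\Lambda_L)$ still consists of axis-parallel circles, and it misses $N$. Since $\phi$ is linear on the simplices of a fixed triangulation, it sends each of these circles to a polygon with a bounded number of edges. So the link $K_L=\phi(\Lambda_L')\cup\Lambda'$ has $O(L^2)$ edges. A Dehn filling of its exterior along $\Lambda'$ gives the exterior of $\Lambda_L'$ in $T^3$. Hence $\vol(K_L)\ge vL^3$.
\end{proof}

\begin{thm}\label{thm:stick}
A polygonal link with $s$ edges has arc index $O(s^{3/2+\eps})$. An alternating knot with crossing number $c$ has stick number $\Omega(c^{2/3-\eps})$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:poly} and Proposition~\ref{prop:arc}. The second follows because an alternating knot has arc index at least $c+2$~\cite{MB}.
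\end{proof}

With Theorem~\ref{thm:grid} in place of Theorem~\ref{thm:poly}, the same argument recovers Diao's theorem~\cite{Di} that the ropelength of an alternating knot is at least a constant times its crossing number.

\section{Combinatorial Results}\label{sec:comb}

Two statements used in Section~\ref{sec:hom} remain to be proved.

\begin{prop}\label{prop:skein}
A staircase of width $w$ has a skein tree with at most $w^{2w}$ leaves, none of which contains a circle.
\end{prop}

\begin{proof}
Keep $w$ fixed. We show by induction on $b$ that a staircase with at most $a<w$ columns and at most $b$ rows has such a tree with at most $w^{a+2b}$ leaves. This suffices, since $a+2b\le2w$ when $a+b=w$. We allow the empty staircase, for which one leaf is enough.

Suppose that the top row has $a'\le a$ crossings, and smooth all of them. At each crossing, the part of the column below the row is joined either to the part of the row on its left or to the part on its right. So the smoothings correspond to the words of length $a'$ in the letters $\mathsf L$ and $\mathsf R$. Put an extra $\mathsf L$ at the start of a word and an extra $\mathsf R$ at its end. The word contains $\mathsf{RL}$ exactly $k$ times if and only if the extended word changes letter exactly $2k+1$ times. So the number of such words is
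\[ \binom{a'+1}{2k+1}\le w^{2k+1}. \]

Each occurrence of $\mathsf{RL}$ joins two adjacent columns into a single arc. This arc has both ends on the bottom of the staircase, passes over all the remaining rows, and encloses no other column. Second Reidemeister moves retract it to a small arc at the bottom, with no crossings.

After $k$ such retractions, the remaining crossings form a staircase with at most $a-2k$ columns and at most $b-1$ rows. Every end of this smaller staircase is joined to the boundary of the original disc, and the rest of the diagram consists of arcs with both ends on that boundary. So a skein tree for the smaller staircase gives one for the whole smoothing, and no circles are created.

There are at most $w$ possible values of $k$. By induction, the total number of leaves is at most
\[ \sum_k w^{2k+1}\,w^{(a-2k)+2(b-1)}\le w\cdot w^{a+2b-1}=w^{a+2b}. \qedhere \]
\end{proof}

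\begin{lem}\label{lem:min}
Let $C$ be a delooped complex of tangles with $2w$ ends. Suppose that it is homotopy equivalent to some delooped complex with $\mu$ summands. Then an equivalent delooped complex with at most $2\mu$ summands can be computed from $C$ alone, in time polynomial in $2^w$ and the length of the description of $C$.
\end{lem}

\begin{proof}
For each $P$ and $j$, the summands $q^jP$ of $C$ and the entries of the differential between them form a complex $C_{P,j}$ of free abelian groups. By property (4) in Section~\ref{sec:kh}, this construction comes from an additive functor, so it preserves homotopy equivalence. Let $\gamma(h,P,j)$ be the least number of generators of $H^h(C_{P,j})$. Computing these groups from the complex with $\mu$ summands gives
\[ \sum_{h,P,j}\gamma(h,P,j)\le\mu. \]

Split each chain group of $C_{P,j}$ into its cycles and a complement. Put the map from each complement to the cycles in the next degree into Smith normal form. This takes polynomial time~\cite{KB}, and it writes $C_{P,j}$ as a direct sum of complexes $\Z$ and $\Z\xrightarrow{m}\Z$ with $m\ge1$. Call such a complex \emph{trivial} if $m=1$. In each degree the numbers $m$ are invariant factors, so there are exactly $\sum_h\gamma(h,P,j)$ nontrivial complexes. Make the same changes of basis in $C$. At most $2\mu$ summands of $C$ then belong to nontrivial complexes.

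In homological degree $h$, let $\varphi_h$ be the block of the differential of $C$ that runs from the sources of the trivial complexes to their targets. Then $\varphi_h=1+N_h$, where $N_h$ strictly increases $j$. So $N_h$ is nilpotent, and $\varphi_h^{-1}=\sum_i(-N_h)^i$ has no more nonzero terms than $C$ has summands. Gaussian elimination~\cite{BN2} cancels the source and target of $\varphi_h$. It replaces the differential
\[ \begin{pmatrix}\varphi_h&\beta\\ \alpha&\delta\end{pmatrix}\qquad\text{by}\qquad \delta-\alpha\varphi_h^{-1}\beta, \]
and it only deletes rows or columns from the other differentials. We can therefore eliminate in every degree, in polynomial time altogether. At most $2\mu$ summands remain.
\end{proof}

\end{document}
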